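# SEMIGROUPOID C\*-ALGEBRAS WITH AND WITHOUT GROUPOID MODELS

Claude

*Autonomous unpublished manuscript*

> Exel proved that if a countable semigroupoid $\Lambda$ has monic elements, least common multiples and no springs, then a certain quotient of its C\*-algebra $\mathcal O_\Lambda$ is the C\*-algebra of a tight groupoid. We obtain a groupoid model for this quotient under a single hypothesis: the common multiples of any two elements admit a finite cover. When $\Lambda$ is also left cancellative and has no springs, we determine exactly when the quotient is all of $\mathcal O_\Lambda$. In the cancellative case, which includes all finitely aligned higher rank graphs, this happens if and only if any two tight paths are nested or separated. Finally, we construct a semigroupoid satisfying all of Exel's hypotheses for which $\mathcal O_\Lambda$ is not Morita equivalent to the C\*-algebra of any ample groupoid. A variant shows that our covering hypothesis cannot be dropped.

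*Mathematics Subject Classification:* Primary 46L05; secondary 20M18, 22A22.

## 1. Introduction

A semigroupoid is a set with a partially defined associative product. In [8] Exel attached to each semigroupoid $\Lambda$ a C\*-algebra $\mathcal O_\Lambda$, universal for its *tight* representations. These algebras include the Cuntz–Krieger algebras of infinite matrices and the algebras of row-finite higher rank graphs without sources.

The theory of tight groupoids was developed in [6] in order to describe $\mathcal O_\Lambda$ dynamically. Its outcome, [6: Theorem 18.4], assumes that $\Lambda$ is countable, has no springs, has only monic elements, and admits least common multiples. It gives a groupoid model for the quotient $\mathcal O^{\rm lcm}_\Lambda$ of $\mathcal O_\Lambda$ in which the range projections satisfy $p_fp_g=p_{{\rm lcm}(f,g)}$. This relation is automatic when $\Lambda$ has enough finite partitions [6: 15.5], and Exel asks in [6: Section 18] whether that assumption is needed.

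Later work has mostly concerned left cancellative categories. In the finitely aligned case the analogue of [6: 18.4] follows from the work of Spielberg [13], Donsig and Milan [5], and Ortega and Pardo [11]. Spielberg also treats categories that are not finitely aligned, using relations indexed by zigzags of arbitrary length. Exel and Steinberg [9] study inverse hulls of 0-left cancellative semigroups. As for $\mathcal O_\Lambda$ itself, Bédos, Kaliszewski, Quigg and Spielberg [2: Example 3.11] found a finitely aligned 2-graph for which the extra relation is not automatic. To our knowledge it has remained open when the relation is automatic, and whether some other inverse semigroup can model $\mathcal O_\Lambda$ when it is not.

We call $\Lambda$ *weakly aligned* if the common multiples of any two elements admit a finite cover. The relation above has a natural form in this generality, and it defines a quotient $\mathcal O^n_\Lambda$ which equals $\mathcal O^{\rm lcm}_\Lambda$ under Exel's hypotheses. Sections 3–5 lead to Theorem 5.3, which gives
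$$\mathcal O^n_\Lambda\cong C^*(\mathcal G_\Lambda)$$
for every weakly aligned semigroupoid. Thus three of the four hypotheses of [6: 18.4] are removed, and the fourth is weakened beyond finite alignment. The removal of countability rests on known results [1]. If $\Lambda$ is left cancellative and has no springs, Theorem 5.5 identifies $\mathcal G_\Lambda$ with the tight groupoid of an explicit inverse semigroup.

Our main result is Theorem 7.2. For the semigroupoids of Theorem 5.5, which include all those of [6: 18.4], it gives a necessary and sufficient combinatorial condition for the canonical map
$$\mathcal O_\Lambda\longrightarrow C^*(\mathcal G_\Lambda)$$
to be an isomorphism. If $\Lambda$ is also right cancellative, the condition says that any two tight paths are nested or contain disjoint elements. This settles the comparison of $\mathcal O_\Lambda$ with the usual algebra of a finitely aligned higher rank graph, which was left open in the introduction of [8].

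Theorem 8.3 shows that the unconditional statement is false, whatever inverse semigroup one chooses. There is a semigroupoid satisfying all the hypotheses of [6: 18.4] for which $\mathcal O_\Lambda$ is not Morita equivalent to the C\*-algebra of any ample groupoid. Without weak alignment the same can happen to $\mathcal O^n_\Lambda$. We make no claim about étale groupoids that are not ample.

Throughout, groupoid C\*-algebras are full and groupoids may be non-Hausdorff.

## 2. A first example

Let $P=\langle a,b,c\mid ab=ba\rangle$ be the positive monoid of the group $\mathbb Z^2*\mathbb Z$, and let $\Lambda=P\setminus\{1\}$. Left translation on
$$Y=\bigcup_{n\ge0}\big(Pa^{-n}\cup Pb^{-n}\big)$$
represents $\Lambda$ by isometries on $\ell^2(Y)$.

Every $y\in Y$ has the form $wa^{-n}$ or $wb^{-n}$; consider the first case. Let $H\subseteq\Lambda$ be a finite set such that every element of $\Lambda$ has a common multiple with some member of $H$. Take $N$ larger than the lengths of the members of $H$. Some $h\in H$ has a common multiple with $wa^Nc$, and since no letter can move past $c$, this $h$ divides $wa^N$. Hence $y\in hY$. So the sets $hY$ exhaust $Y$, as tightness requires.

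On the other hand $1\in aY\cap bY$, while $1\notin abY$, as one sees from exponent sums. So the least common multiple of $a$ and $b$ is not respected. The cause is that the paths $\{a^n\}$ and $\{b^n\}$ are compatible, neither contains the other, and a single point lies on both. Section 7 shows that, in the cancellative case, such a pair of paths is the only obstruction.

## 3. Semigroupoids and covers

We use the notation of [6: Section 14]. The product of a semigroupoid $\Lambda$ is associative in the following sense. If $fg$ and $gh$ are defined, or $(fg)h$ is, or $f(gh)$ is, then all of these are defined and $(fg)h=f(gh)$. Let $\Lambda^f$ be the set of $g$ for which $fg$ is defined. We adjoin a formal unit, writing $\tilde\Lambda=\Lambda\cup\{1\}$ and $\Lambda^1=\Lambda$.

An element $f$ is a *spring* if $\Lambda^f=\varnothing$. We call $\Lambda$ *left cancellative* if $fg=fh$ implies $g=h$ for $f,g,h\in\Lambda$, and define right cancellation similarly. This is weaker than the monic condition of [6], and it allows categories with identities and inverses.

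We write $f\mid g$, and call $g$ a *multiple* of $f$, if $g=fu$ with $u\in\tilde\Lambda$. Let $C(f,g)$ be the set of common multiples of $f$ and $g$. The two elements *intersect* if $C(f,g)\neq\varnothing$. Otherwise they are *disjoint*, written $f\perp g$. A *cover* for $\Gamma\subseteq\Lambda$ is a subset $H\subseteq\Gamma$ such that each element of $\Gamma$ intersects an element of $H$. A *cover for $f$* is a cover for the set of multiples of $f$.

A *domain* is a member of the Boolean algebra of subsets of $\Lambda$ generated by the $\Lambda^f$. Each domain is a finite union of sets
$$\Lambda^{F,G}=\bigcap_{f\in F}\Lambda^f\setminus\bigcup_{g\in G}\Lambda^g,\qquad F,G\subseteq\Lambda\text{ finite}.$$
Associativity gives $\Lambda^{fg}=\Lambda^g$ for $g\in\Lambda^f$, and shows that intersecting elements belong to the same domains. So if $H$ covers a domain $D$, then $H\cap D'$ covers each domain $D'\subseteq D$.

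**3.1. Definition.** $\Lambda$ is *weakly aligned* if every $C(f,g)$ has a finite cover. In that case we fix such a cover $M(f,g)$. We also put $M(1,c)=M(c,1)=\{c\}$ for $c\in\tilde\Lambda$, and $M(f,F)=\bigcup_{g\in F}M(f,g)$.

**3.2. Lemma.**

(i) *Replacing members of a cover for $f$ by covers for them gives a cover for $f$.*

(ii) *Let $\Lambda$ be weakly aligned. If $F$ is finite and every multiple of $f$ intersects an element of $F$, then $M(f,F)$ is a finite cover for $f$. Moreover, finitely many finite covers for $f$ have a common refinement, that is, a finite cover for $f$ each of whose members is a multiple of a member of each given cover.*

(iii) *Let $\Lambda$ be left cancellative without springs. Then $K\subseteq\Lambda^f$ is a cover for $\Lambda^f$ if and only if $fK$ is a cover for $f$.*

*Proof.* For (i) and the first part of (ii), pass to a common multiple twice. A common refinement of $X$ and $X'$ is $\bigcup_{x\in X}M(x,X')$. For (iii), two elements $k,k'\in\Lambda^f$ intersect exactly when $fk$ and $fk'$ do, and a cover for $\Lambda^f$ is nonempty. $\square$

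**3.3. Definition.** A *representation* of $\Lambda$ on a Hilbert space is a family of partial isometries $\pi_f$ such that the projections $p_f=\pi_f\pi_f^*$ and $q_g=\pi_g^*\pi_g$ all commute, and

(i) $\pi_f\pi_g=\pi_{fg}$ if $g\in\Lambda^f$, and $\pi_f\pi_g=0$ otherwise,

(ii) $p_fp_g=0$ if $f\perp g$,

(iii) $q_fp_g=p_g$ if $g\in\Lambda^f$.

We put $\pi_1=1$. The representation is *tight* if
$$\prod_{f\in F}q_f\prod_{g\in G}(1-q_g)=\bigvee_{h\in H}p_h\tag{T}$$
whenever $H$ is a finite cover for $\Lambda^{F,G}$. It is *normal* if in addition
$$p_fp_g=\bigvee_{m\in M}p_m\tag{N}$$
whenever $M$ is a finite cover for $C(f,g)$. The C\*-algebras generated by a universal tight and a universal normal representation are denoted $\mathcal O_\Lambda$ and $\mathcal O_\Lambda^n$.

This definition of $\mathcal O_\Lambda$ is that of [8: Section 4]. In [6: 15.1] the range of a representation is also required to lie in an inverse semigroup. That requirement would not affect Theorems 5.3 and 7.2, by Proposition 4.2 and condition 7.2(b). Section 8 depends on the definition of [8].

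**3.4. Lemma.** *Let $\pi$ be tight.*

(i) *There is a Boolean homomorphism $q$ from domains to projections with $q(\Lambda^f)=q_f$. The product $q(D)\pi_f$ is $\pi_f$ if $f\in D$, and $0$ otherwise. If $H$ is a finite cover for $D$, then $q(D)=\bigvee_{h\in H}p_h$.*

(ii) *If $\Lambda$ is left cancellative without springs, then $p_f=\bigvee_{x\in X}p_x$ for every finite cover $X$ for $f$.*

*Proof.* (i) This is the content of [6: 16.5, 16.7], and needs no hypothesis on $\Lambda$. By (T) with $H=\varnothing$, every Boolean relation among the $\Lambda^f$ holds among the $q_f$, so $q$ exists. The second assertion holds for $D=\Lambda^g$ and is preserved by Boolean operations. For the third, write $D$ as a finite union of sets $\Lambda^{F,G}$ and apply (T) to each $H\cap\Lambda^{F,G}$.

(ii) This is clear if $f\in X$. Otherwise $X=fK$, where $K$ covers $\Lambda^f$, and we conjugate $q_f=\bigvee_{k\in K}p_k$ by $\pi_f$. $\square$

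Under the hypotheses of [6: 18.4], part (ii) shows that (N) says precisely that $p_fp_g=p_{{\rm lcm}(f,g)}$. In that case $\mathcal O^n_\Lambda=\mathcal O_\Lambda^{\rm lcm}$.

## 4. Normal representations

**In this section $\Lambda$ is weakly aligned and $\pi$ is a normal representation.**

A *basic pair* is a pair $(b,A)$, where $b\in\tilde\Lambda$ and $A\subseteq\Lambda^b$ is a domain. It determines the set $bA$, which is closed under multiples, and the projection
$$p_{b,A}=\pi_bq(A)\pi_b^*.$$
All the $p_f$ and $q_f$ have this form.

For $u\in\tilde\Lambda$ put $u^{-1}A=\{k\in\Lambda^u:uk\in A\}$. This is $A$ if $u=1$, is $\Lambda^u$ if $u\in A$, and is empty otherwise. If $m=bu$, then $(m,u^{-1}A)$ is basic, and Lemma 3.4 gives
$$p_{b,A}\,\pi_m=\pi_m\,q(u^{-1}A).\tag{4.1}$$

We let formal letters $f$ and $f^*$, for $f\in\Lambda$, operate on finite sets of basic pairs as follows.

- The letter $f$ replaces $(b,A)$ by $(fb,A)$ if $b\in\Lambda^f$, replaces it by $(f,A\cap\Lambda^f)$ if $b=1$, and deletes it otherwise.
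- The letter $f^*$ replaces $(b,A)$ by pairs $(u,v^{-1}A)$, one for each $m\in M(f,b)$, where we choose factorizations $m=fu=bv$.

For a word $w$ in these letters, let $B_w$ be the result of applying its letters, from right to left, to $\{(1,\Lambda)\}$. Let $\pi_w$ be the corresponding product of the operators $\pi_f$ and $\pi_f^*$.

**4.2. Proposition.** *The projections $p_{b,A}$ commute, and for every word $w$,*
$$\pi_w\pi_w^*=\bigvee_{(b,A)\in B_w}p_{b,A}.$$
*Consequently the $\pi_w$, together with $0$, form an inverse semigroup.*

*Proof.* Let $(b,A)$ and $(c,B)$ be basic, and let $m=bu=cv\in M(b,c)$. By (4.1), $p_{b,A}p_m=p_{m,u^{-1}A}$. This is self-adjoint, so $p_m$ commutes with $p_{b,A}$, and likewise with $p_{c,B}$. By (N) the same is true of $r=p_bp_c=\bigvee_mp_m$. Since $p_{b,A}p_{c,B}=p_{b,A}\,r\,p_{c,B}$, and similarly in the other order, the commutator $T=[p_{b,A},p_{c,B}]$ satisfies $T=Tr$. By (4.1), $T\pi_m=0$ for every $m\in M(b,c)$. Hence $T=0$.

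It follows that conjugation by $\pi_f$ or by $\pi_f^*$ preserves joins of these projections. By Lemma 3.4, $\pi_fp_{b,A}\pi_f^*$ is given by the rule for $f$. With $m=fu=bv$ running over $M(f,b)$, we have $p_{b,A}p_f=\bigvee_mp_{m,v^{-1}A}$, and therefore
$$\pi_f^*p_{b,A}\pi_f=\bigvee_m p_{u,v^{-1}A}.$$
This is the rule for $f^*$, and the formula follows by induction.

In particular each $\pi_w$ is a partial isometry. A semigroup of partial isometries closed under adjoints is an inverse semigroup. $\square$

The next lemma shows that a character can be imitated, on finitely many basic pairs, by one element of $\Lambda$.

**4.3. Lemma.** *Suppose also that $\Lambda$ is left cancellative without springs. Let $\chi$ be a character of the C\*-algebra generated by all the $p_{b,A}$, and let $(b_i,A_i)$ be finitely many basic pairs. Then there is $x\in\Lambda$ such that $x\in b_iA_i$ whenever $\chi(p_{b_i,A_i})=1$, and no multiple of $x$ lies in $b_iA_i$ whenever $\chi(p_{b_i,A_i})=0$.*

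*Proof.* Let $\alpha=\{b\in\tilde\Lambda:\chi(p_b)=1\}$. By (N) there is $c\in\alpha$ which can be written as $c=b_iu_i$ for every $b_i\in\alpha$. If $b_i\notin\alpha$, the elements of $M(c,b_i)$ lie outside $\alpha$, so they have the form $ch$ with $h\in\Lambda^c$. Let $H$ be the finite set of all these $h$.

Let $D$ be the set of $k\in\Lambda^c$ such that, for every $b_i\in\alpha$,
$$k\in u_i^{-1}A_i\iff\chi(p_{b_i,A_i})=1.$$
This is a domain, and $\chi(p_{c,D})=1$ by (4.1). If $H\cap D$ covered $D$, Lemma 3.4 would give $ch\in\alpha$ for some $h\in H$, which is false. So some $k\in D$ is disjoint from every element of $H\cap D$, and hence from every element of $H$. Put $x=ck$.

If $b_i\in\alpha$, cancellation shows that a multiple of $x$ lies in $b_iA_i$ exactly when $u_ik\in A_i$, as required. If $b_i\notin\alpha$, then $\chi(p_{b_i,A_i})=0$. A multiple of $x$ lying in $b_iA_i$ would intersect some $ch\in M(c,b_i)$, and then $k$ would intersect $h$. $\square$

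## 5. The groupoid model

Let $U(\Lambda)$ be the inverse semigroup with zero generated by symbols $\tau_f$, subject to relations 3.3(i)–(iii). Write $P_f=\tau_f\tau_f^*$ and $Q_f=\tau_f^*\tau_f$.

Recall that an inverse semigroup $S$ acts on the spectrum $\hat E$ of its idempotent semilattice $E$ by $\theta_s(\phi)(e)=\phi(s^*es)$. The *support* of a representation $\sigma$ of $S$ consists of the maps $\chi\circ\sigma|_E$, where $\chi$ is a character of $C^*(\sigma(E))$. We need the following result.

**5.1. Theorem** [6: 10.6, 10.10, 10.13, 10.14]. *The support of a representation of $S$ is closed and invariant. If $\Omega\subseteq\hat E$ is closed and invariant, then the C\*-algebra of the groupoid of germs $S\ltimes\Omega$ is generated by a canonical representation of $S$ with support $\Omega$. Every representation with support contained in $\Omega$ factors through it.*

In [6] the last assertion is stated for countable $S$. This restriction is known to be unnecessary; see [1]. It enters only in [6: 8.4], to show that two measures agree on the intersection of the slices of $s$ and $t$. If one uses the regular spectral measure, it suffices to compare them on compact subsets. The source of such a subset is covered by the domains of finitely many idempotents $e$ with $se=te$, and the proof then proceeds unchanged.

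**5.2. Definition.** Let $\Omega_\Lambda$ be the set of characters $\phi$ of $E(U(\Lambda))$, vanishing at $0$, such that for every translate $\psi=\theta_s(\phi)$ the numbers $\psi(P_f)$ and $\psi(Q_f)$ satisfy (T) and (N). This set is closed and invariant. We put $\mathcal G_\Lambda=U(\Lambda)\ltimes\Omega_\Lambda$.

**5.3. Theorem.** *For every weakly aligned semigroupoid $\Lambda$ there is an isomorphism $\mathcal O_\Lambda^n\cong C^*(\mathcal G_\Lambda)$ taking the generator indexed by $f$ to the canonical image of $\tau_f$.*

*Proof.* Represent $C^*(\mathcal G_\Lambda)$ faithfully and nondegenerately. The images of the $\tau_f$ generate it. They form a normal representation, because (T) and (N) hold as identities between functions on $\Omega_\Lambda$.

Conversely, by Proposition 4.2 a normal representation $\pi$ extends to a representation $\sigma$ of $U(\Lambda)$ with $\sigma(0)=0$. Every point of the support of $\sigma$ satisfies (T) and (N). Being invariant, the support lies in $\Omega_\Lambda$. By Theorem 5.1, $\pi$ factors through $C^*(\mathcal G_\Lambda)$. $\square$

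Under the hypotheses of [6: 18.4], $\mathcal G_\Lambda$ is Exel's groupoid. Indeed, the two groupoid algebras are isomorphic with matching generators. In both, the characteristic functions of compact open slices are the finite orthogonal sums of elements $\pi_we$, where $e$ is a projection in the algebra generated by the range projections of words. The inverse semigroup of these slices determines the groupoid [7].

**From here through Theorem 7.2, $\Lambda$ is weakly aligned, left cancellative and has no springs.**

An *action* of $\Lambda$ on a set $Y$ is a family of partial bijections $y\mapsto fy$ satisfying 3.3(i)–(iii). We denote the range of $f$ by $fY$. Every action extends to $U(\Lambda)$.

The *regular action* $\lambda$ is the action of $\Lambda$ on itself by left multiplication. Let $S(\Lambda)$ be the Rees quotient of $U(\Lambda)$ by the ideal $\{s:\lambda_s=\varnothing\}$. For an idempotent $e$, let $R_e\subseteq\Lambda$ be the domain of $\lambda_e$. Thus $R_{Q_f}=\Lambda^f$ and $R_{P_f}=f\Lambda^f\ne\varnothing$.

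If $\lambda_s(x)=x'$, then $s\tau_x=\tau_{x'}$, as one checks for $s=\tau_f$ and $s=\tau_f^*$. Hence $x\in R_e$ implies $P_x\le e$. In particular $R_e$ is closed under multiples.

**5.4. Lemma.** *For every word $w$, the set $\bigcup_{(b,A)\in B_w}bA$ is contained in the range of $\lambda_w$ and contains a multiple of each element of that range.*

*Proof.* We use induction on $w$. The rule for $f$ describes exactly the image of $bA$ under $\lambda_f$, which settles that step.

For $f^*$, clearly $u(v^{-1}A)\subseteq\lambda_f^{-1}(bA)$. Suppose that $fx$ lies in the range of $\lambda_w$. After replacing $x$ by a multiple, we have $fx=bz$ with $(b,A)\in B_w$ and $z\in A$. Then $fxk=ml$ for some $m=fu=bv\in M(f,b)$. Since there are no springs, we may take $k,l\in\Lambda$. Cancellation gives $xk=ul$ and $zk=vl$. So $l\in v^{-1}A$ and $xk\in u(v^{-1}A)$. $\square$

**5.5. Theorem.** *$\mathcal G_\Lambda$ is the tight groupoid of $S(\Lambda)$.*

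*Proof.* The quotient map is injective outside the ideal it collapses. It is therefore enough to show that $\Omega_\Lambda$ is the tight spectrum of $E(S(\Lambda))$.

Let $H$ be a finite cover for $\Lambda^{F,G}$. Let $e\ne0$ be an idempotent of $S(\Lambda)$ lying below $Q_f$ for $f\in F$ and orthogonal to $Q_g$ for $g\in G$. Then $\varnothing\ne R_e\subseteq\Lambda^{F,G}$, so $R_e$ meets $h\Lambda^h$ for some $h\in H$. That is, $eP_h\neq0$. Thus the $P_h$ cover the set of such idempotents, and tight characters satisfy (T). In the same way, if $M$ covers $C(f,g)$, the $P_m$ cover $P_fP_g$, which gives (N). The tight spectrum is invariant [6: 12.11], so it lies in $\Omega_\Lambda$.

Conversely, let $\phi\in\Omega_\Lambda$, and let $e_j=w_jw_j^*$ be finitely many idempotents of $U(\Lambda)$. Apply Lemma 4.3 to the canonical normal representation, with $\chi$ the evaluation at $\phi$, and to all pairs in the sets $B_{w_j}$. By Proposition 4.2 and Lemma 5.4, the resulting $x$ lies in $R_{e_j}$ when $\phi(e_j)=1$, and has no multiple in $R_{e_j}$ when $\phi(e_j)=0$.

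In particular $\phi(e)=0$ whenever $R_e=\varnothing$, so $\phi$ is a character of $E(S(\Lambda))$. In that semilattice $P_x\le e_j$ in the first case and $P_xe_j=0$ in the second. Any ultrafilter containing $P_x$ therefore agrees with $\phi$ on all the $e_j$. So $\phi$ is a limit of ultrafilters, and is tight by [6: 12.9]. $\square$

## 6. Tight paths and tight actions

The following adapts the paths of [6: Section 19] to our setting.

**6.1. Definition.** A *path* is a nonempty set $\alpha\subseteq\Lambda$ which contains all divisors in $\Lambda$ of its elements, and contains a common multiple of any two of them. It is *tight* if it meets every finite cover for each of its elements. Two paths are *nested* if one contains the other. They are *separated* if some element of one is disjoint from some element of the other.

**6.2. Lemma.**

(i) *Let $R\subseteq\Lambda$ be closed under multiples. If $R$ meets every tight path containing $f$, then $R$ contains a finite cover for $f$.*

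(ii) *Let $R\subseteq\Lambda\times\Lambda$ be closed under multiples in each variable. If $R$ meets $\alpha\times\beta$ for all tight paths $\alpha\ni f$ and $\beta\ni g$, then $X\times X'\subseteq R$ for some finite covers $X$ for $f$ and $X'$ for $g$.*

*Proof.* (i) Suppose not. By Zorn's Lemma, enlarge $R$ to a set $R'$ which is maximal among those closed under multiples and containing no finite cover for $f$. Its complement $\alpha$ contains $f$ and is closed under divisors. By maximality, for each $g\in\alpha$ there is a finite cover $X_g$ for $f$ whose members lie in $R'$ or are multiples of $g$.

Given $g,g'\in\alpha$, a common refinement of $X_g$ and $X_{g'}$ has a member outside $R'$. That member is a common multiple of $g$ and $g'$, so $\alpha$ is a path.

Suppose that $g\in\alpha$ had a finite cover $X\subseteq R'$. Replacing each multiple $c$ of $g$ in $X_g$ by $M(c,X)$ would give a finite cover for $f$ inside $R'$. So $\alpha$ is a tight path missing $R$, a contradiction.

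(ii) Fix a tight path $\alpha\ni f$. By (i), the set of $x'$ such that $(x,x')\in R$ for some $x\in\alpha$ contains a finite cover for $g$. Since $\alpha$ is a path, a single $x\in\alpha$ serves for the whole cover.

Now apply (i) to the set of $x$ for which $\{x\}\times X'_x\subseteq R$ for some finite cover $X'_x$ for $g$. This set contains a finite cover $X$ for $f$. Take for $X'$ a common refinement of the $X'_x$, $x\in X$. $\square$

We call an action on $Y$ *tight* or *normal* if the associated representation on $\ell^2(Y)$ is so. The next result turns an arbitrary action into a tight one while keeping control of one point.

**6.3. Proposition.** *Let $\Lambda$ act on $Y$. Let $\xi$ be a nonempty union of tight paths, and let $y_0\in\bigcap_{b\in\xi}bY$. Then there is a tight action on a set $Y'$ containing $y_0$ such that*
$$\xi\subseteq\{f:y_0\in fY'\}\subseteq\{f:y_0\in fY\}.$$

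*Proof.* For $b\in\xi$ write $y_0=bz_b$. If also $bk\in\xi$, then $z_b=kz_{bk}$. Put
$$Y_1=\{az_b: b\in\xi,\ a\in\Lambda,\ \Lambda^a=\Lambda^b,\ az_b\text{ is defined}\}.$$
This set contains $y_0$, and each $f\in\Lambda$ maps it into itself where defined.

Call a pair $\varepsilon=(z_b,\Lambda^b)$ an *end* if $z_b\notin Y_1$. In that case $\Lambda^b$ has no finite cover. Indeed, if $K$ were one, then $bk\in\xi$ for some $k\in K$ by Lemma 3.2(iii), and $z_b=kz_{bk}\in Y_1$. The domains that have a finite cover form an ideal in the Boolean algebra of domains. We may therefore choose an ultrafilter $\mathcal U_\varepsilon$ of domains which contains $\Lambda^b$ and none of whose members has a finite cover.

Say that $a\in\Lambda$ is *old* at the end $\varepsilon=(z,A)$ if $\Lambda^a=A$ and $az$ is defined in $Y$. For $a\in\Lambda^f$, the element $fa$ is old exactly when $a$ is.

Let $Y'$ be the disjoint union of $Y_1$, the set of ends, and new symbols $[a,\varepsilon]$, one for each $a\in\Lambda$ which is not old at $\varepsilon$ and has $\Lambda^a\in\mathcal U_\varepsilon$. Let $f\in\Lambda$ act as follows.

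- On $Y_1$ it acts as before.
- At an end $\varepsilon=(z,A)$ it is defined when $\Lambda^f\in\mathcal U_\varepsilon$. Its value is $fz$ if $f$ is old, and $[f,\varepsilon]$ otherwise.
- At $[a,\varepsilon]$ it is defined when $a\in\Lambda^f$, with value $[fa,\varepsilon]$.

Relations 3.3(i) and (iii) are immediate. For (ii), a point of $fY'\cap gY'$ either lies in $fY\cap gY$, or is $[a,\varepsilon]$ with $a\in C(f,g)$.

Each $f$ is injective. For values in $Y_1$ this follows from injectivity on $Y$, because an end $(z,A)$ at which $f$ is old has $z\notin Y_1$ and $A=\Lambda^f$. For new values it follows from left cancellation, once we exclude $f[a,\varepsilon]=f\varepsilon$. That equality means $fa=f$. Then $ak=k$ for all $k\in\Lambda^f$, so $\{a\}$ covers $\Lambda^f\in\mathcal U_\varepsilon$, which is impossible.

Next let $y=az_b\in Y_1$, or $y=[a,\varepsilon]$. We claim that
$$y\in\bigcup_{x\in X}xY'\quad\text{for every finite cover $X$ for $a$.}\tag{6.3.1}$$
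In the second case $a\in X$ by Lemma 3.2(iii), and $y=a\varepsilon$. In the first case write $X=aK$ with $K\subseteq\Lambda^a\cup\{1\}$. Then $bK$ is a finite cover for $b$, so $bk\in\xi$ for some $k\in K$. Now $y=(ak)z_{bk}$. Either $z_{bk}\in Y_1$, or $(z_{bk},\Lambda^{bk})$ is an end at which $ak$ is old. In both cases $y\in akY'$. This proves the claim, and shows in particular that $y\in aY'$.

To prove tightness, let $H$ be a finite cover for $\Lambda^{F,G}$. Let $y\in Y'$ be a point at which all members of $F$ are defined and no member of $G$ is. It is not an end, since $\Lambda^{F,G}$ belongs to no $\mathcal U_\varepsilon$. So $y$ has one of the two forms above, and $y\in aY'$ gives $a\in\Lambda^{F,G}$. By (6.3.1) with $X=M(a,H)$, we get $y\in hY'$ for some $h\in H$. The opposite inequality in (T) always holds.

Finally, $y_0=bz_b\in bY'$ for every $b\in\xi$, and $Y_1\cap fY'\subseteq fY$ by construction. $\square$

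## 7. When tightness implies normality

**7.1. Definition.** A pair $(x,x')\in\Lambda\times\Lambda$ *forces* $n\in\Lambda$ if $P_xP_{x'}\le P_n$ in $U(\Lambda)$.

Equivalently, $xY\cap x'Y\subseteq nY$ for every action, tight or not. To see this, use the action $\theta$ on the set $Y$ of proper filters of $E(U(\Lambda))$, in which $fY$ consists of the filters containing $P_f$.

**7.2. Theorem.** *Let $\Lambda$ be a weakly aligned, left cancellative semigroupoid without springs. The following are equivalent.*

(a) *The canonical surjection $\mathcal O_\Lambda\to C^*(\mathcal G_\Lambda)$ is an isomorphism.*

(b) *Every tight action of $\Lambda$ on a set is normal.*

(c) *For all $f,g\in\Lambda$ there are finite covers $X$ for $f$ and $X'$ for $g$ such that every pair in $X\times X'$ is disjoint or forces an element of $C(f,g)$.*

*The next two conditions are equivalent to each other and imply the previous ones.*

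(d) *For all $f,g\in\Lambda$ there are finite covers $X$ for $f$ and $X'$ for $g$ such that every $(x,x')\in X\times X'$ satisfies $x\perp x'$, or $g\mid x$, or $f\mid x'$.*

(e) *Any two tight paths are nested or separated.*

*If $\Lambda$ is also right cancellative, all five conditions are equivalent.*

*Proof.* By Theorem 5.3, condition (a) says that every tight representation is normal. So (a) implies (b).

(b)⇒(c). Suppose that (c) fails for $f$ and $g$. By Lemma 6.2(ii) there are tight paths $\alpha\ni f$ and $\beta\ni g$ such that no pair $(x,x')\in\alpha\times\beta$ is disjoint or forces an element of $C(f,g)$.

The idempotents $P_xP_{x'}$ of these pairs are nonzero, as the regular action shows, and they are directed downwards. They generate a proper filter $y_0$ containing no $P_n$ with $n\in C(f,g)$. Apply Proposition 6.3 to the action on filters, with $\xi=\alpha\cup\beta$. In the resulting tight action, $y_0$ lies in $fY'\cap gY'$ but in no $nY'$ with $n\in C(f,g)$. This contradicts (b).

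(c)⇒(a). Let $\pi$ be tight. Restricting each $\pi_f$ to the nonzero vectors of its initial space gives an action on the set of nonzero vectors. Hence $p_xp_{x'}\le p_n$ whenever $(x,x')$ forces $n$.

Let $M$ be a finite cover for $C(f,g)$. For $n\in C(f,g)$, Lemma 3.4(ii) applied to $M(n,M)$ gives $p_n\le\bigvee_{m\in M}p_m$. Therefore
$$p_fp_g=\bigvee_{x\in X,\ x'\in X'}p_xp_{x'}\le\bigvee_{m\in M}p_m\le p_fp_g.$$

(d)⇒(e). Let $\alpha$ and $\beta$ be tight paths which are not nested. Take $f\in\alpha\setminus\beta$ and $g\in\beta\setminus\alpha$, and then $x\in X\cap\alpha$ and $x'\in X'\cap\beta$. Neither $g\mid x$ nor $f\mid x'$ can hold, so $x\perp x'$.

(e)⇒(d). Let $R$ be the set of pairs satisfying one of the three alternatives in (d), and let $\alpha\ni f$ and $\beta\ni g$ be tight paths. If they are separated, $R$ meets $\alpha\times\beta$. If they are nested, $\alpha\times\beta$ contains $(f,f)$ or $(g,g)$, and both lie in $R$. Now apply Lemma 6.2(ii).

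(d)⇒(c). If $g\mid x$, then $x\in C(f,g)$ and $(x,x')$ forces $x$. The case $f\mid x'$ is symmetric.

Finally assume (c) and right cancellation. Let $(x,x')\in X\times X'$ be an intersecting pair, which then forces some $n\in C(f,g)$. Write $xu=x'u'$ with $u,u'\in\Lambda$, and restrict the regular action to $Y=\tilde\Lambda u\cup\tilde\Lambda u'$. Since $xu\in xY\cap x'Y\subseteq nY$, we have $xu=nau$ or $x'u'=nau'$ for some $a\in\tilde\Lambda$. Cancelling gives $n\mid x$ or $n\mid x'$, and (d) follows. $\square$

**7.3. Example.** A finitely aligned higher rank graph, with its identities retained, is cancellative, weakly aligned and has no springs, even if it has sources. Its algebra $\mathcal O^n_\Lambda$ is the usual Cuntz–Krieger algebra; see [2: Section 3]. So $\mathcal O_\Lambda$ is canonically that algebra exactly when (e) holds.

For instance, let $F_n$ be the free monoid on $n$ letters. In $F_\infty\times F_\infty$ every finite cover for $f$ contains $f$, so (d) fails for two edges of different colors.

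In $F_\infty\times F_2$, condition (d) holds. Given intersecting $f$ and $g$, we may assume that the first coordinate of $f$ divides that of $g$. Take $X=\{f\}$, and let $X'$ consist of all extensions of $g$ in the second coordinate to a fixed large length. The partition hypothesis of [6: 15.5] fails here, since an edge of the first color belongs to no finite partition.

**7.4. Example.** Let $R$ be the ring of integers of a number field, and let $\Lambda=R\times(R\setminus\{0\})$ with $(r,a)(s,b)=(r+as,ab)$. Take $f=(r,a)$ and $g=(s,b)$. The elements $(r+at,ab)$, with $t$ running over representatives of $R/bR$, form a finite cover for $f$. Each of them is a multiple of $g$ or is disjoint from $g$. So $\Lambda$ is weakly aligned and satisfies (d).

If the class number exceeds one, $\Lambda$ is not finitely aligned. Indeed, some ideal $aR\cap bR$ is then not principal, and so is not a finite union of principal ideals.

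**7.5. Example.** Without right cancellation, (a) does not imply (e). Let $L=\mathbb Q_{\ge0}$, and consider the category whose objects are $L\sqcup L$ and a one-point set. Its morphisms are the identity of the point, all maps from the point to $L\sqcup L$, and the maps which carry each copy of $L$ by an order isomorphism onto a ray in that copy, with image $[s,\infty)\sqcup[t,\infty)$ for some $s,t\in L$. Say that a map of the last kind has type $(s,t)$.

All morphisms are injective, and divisibility is reverse inclusion of images. So the hypotheses of Theorem 7.2 hold. A family of multiples of $f$ is a cover for $f$ exactly when their images exhaust the image of $f$. It follows that the maps of all types $(0,t)$ form a tight path, and so do the maps of all types $(s,0)$. These paths are neither nested nor separated.

To verify (c), we need only consider $f$ and $g$ of types $(s,t)$ and $(s',t')$, with $s<s'$ and $t>t'$. Choose $m$ of type $(s',t)$ and $x'$ of type $(s'+1,t')$. Put $X=\{f\}$ and $X'=\{m,x'\}$. Let $u$ have type $(s',0)$ and fix $[s'+1,\infty)\sqcup L$ pointwise. Then $ux'=x'$ and $m\mid uf$. In any action, a point $y\in fY\cap x'Y$ satisfies $y=uy\in ufY\subseteq mY$. So both pairs in $X\times X'$ force $m\in C(f,g)$.

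## 8. Semigroupoids with no ample groupoid model

When the conditions of Theorem 7.2 fail, the surplus intersections of range projections need not commute after being moved to a common initial space. We now exploit this, using four such intersections. Each is of the kind found in [2: Example 3.11].

For $\kappa\in\{1,\aleph_0\}$, let $V$ be the partially ordered set generated by the following:

- elements $v_0,\dots,v_4$;
- elements $e_i>v_0,v_i$, for $1\le i\le4$;
- elements $t_{ij}>e_i,e_j$, for $i\in\{1,2\}$ and $j\in\{3,4\}$;
- for $0\le i\le4$, a countably infinite set of *private leaves* placed below $v_i$;
- for $1\le i\le4$, a set of $\kappa$ *shared leaves* placed below both $v_0$ and $v_i$;
- a separate infinite descending sequence below each leaf.

Put $\Lambda_\kappa=\{(x,y)\in V\times V:x>y\}$, with product $(x,y)(y,z)=(x,z)$. This semigroupoid is countable and cancellative, has no springs, and has only monic elements in the sense of [6].

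The incomparable pairs in $V$ with both a common upper and a common lower bound are the pairs $\{v_0,v_i\}$ and, below $t_{ij}$, the pairs $\{e_i,v_j\}$, $\{e_j,v_i\}$ and $\{e_i,e_j\}$. The last has meet $v_0$. For each of the others, the maximal common lower bounds are $\kappa$ shared leaves. Thus $\Lambda_1$ admits least common multiples, while $\Lambda_{\aleph_0}$ is not weakly aligned.

Let $A$ be the universal unital C\*-algebra generated by projections $r_1,\dots,r_4$ and mutually orthogonal projections $s_\ell$, indexed by the leaves $\ell<v_0$, subject to
$$r_ir_j=0\quad(i\le2<j),\qquad r_is_\ell=\begin{cases}s_\ell&\text{if }\ell<v_i,\\0&\text{otherwise.}\end{cases}$$
For $1\le i\le4$, let $A_i$ be the universal unital C\*-algebra generated by mutually orthogonal projections $s_\ell$, indexed by the private leaves of $v_i$. It is the algebra of convergent sequences. Put $B=A\oplus A_1\oplus\dots\oplus A_4$.

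**8.1. Proposition.** *$B$ is isomorphic to a full corner of $\mathcal O_{\Lambda_\kappa}$. Every tight representation of $\Lambda_{\aleph_0}$ is normal.*

*Proof.* Let $B$ act unitally on $K=K_0\oplus\dots\oplus K_4$. Define subspaces
$$K(v_0)=K_0,\quad K(v_i)=r_iK_0\oplus K_i,\quad K(e_i)=K_0\oplus K_i,\quad K(t_{ij})=K_0\oplus K_i\oplus K_j,$$
and $K(z)=s_\ell K$ whenever $z\le\ell$ for a leaf $\ell$. On $\bigoplus_{x\in V}K(x)$, let $\pi_{(x,y)}$ be the inclusion of the summand $K(y)$ in the summand $K(x)$. The relations of $B$ make $\pi$ a representation.

To check (T), note first that its left side vanishes when $\Lambda^{F,G}$ is empty. A set $\Lambda^{\varnothing,G}$ has no finite cover. Every other nonempty $\Lambda^{F,G}$ is $\{(y,z):z<y\}$ for some nonmaximal $y$, and there are three cases.

- If $y=v_i$, there is no finite cover.
- If $y=e_i$, the private leaves force every finite cover to contain $(e_i,v_0)$ and $(e_i,v_i)$, whose ranges span $K(e_i)$.
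- If $y$ is at or below a leaf, all the inclusions are onto.

So $\pi$ is tight.

Conversely, let $\pi$ be a nondegenerate tight representation on $H$. For nonmaximal $y$, Lemma 3.4 shows that the initial projection $q_y$ of $\pi_{(x,y)}$ does not depend on $x$. Put $H_y=q_yH$. For maximal $t$, let $H_t$ be the span of the ranges of the $\pi_{(t,y)}$. Then $H=\bigoplus_xH_x$, and $\pi_{(x,y)}$ is an isometry from $H_y$ into $H_x$. By (T) it is unitary when $x$ is at or below a leaf.

Since range projections commute, $w_i=\pi_{(e_i,v_0)}^*\pi_{(e_i,v_i)}$ is a partial isometry. Put
$$r_i=w_iw_i^*,\qquad K_0=H_{v_0},\qquad K_i=(q_{v_i}-w_i^*w_i)H.$$
Let $s_\ell=p_{(v_0,\ell)}$ for leaves $\ell<v_0$, and $s_\ell=p_{(v_i,\ell)}$ for the private leaves of $v_i$. Divisibility and disjointness of elements $(e_i,\cdot)$ and $(t_{ij},\cdot)$ give the relations of $B$ on $K=\bigoplus K_i$.

By (T), $H_{e_i}$ is the orthogonal sum of the images of $K_0$ and $K_i$. The image of $H_{v_i}$ in it corresponds to $r_iK_0\oplus K_i$. Since $(t_{ij},v_i)\perp(t_{ij},v_j)$, the space $H_{t_{ij}}$ is the orthogonal sum of the images of $K_0$, $K_i$ and $K_j$. Hence $\pi$ is equivalent to the representation built above from $K$.

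These formulas define a homomorphism $B\to p\,\mathcal O_{\Lambda_\kappa}p$, where
$$p=q_{v_0}+\sum_{i=1}^4(q_{v_i}-w_i^*w_i).$$
It is injective because every representation of $B$ occurs. It is surjective because the compression of a word to $pH=K$ is zero or a product of projections onto spaces $K(x)$ and $K_i$, all of which come from $B$. The projection $p$ is full because $K=0$ implies $H=0$.

Now let $\kappa=\aleph_0$. The only nonempty sets $C(f,g)$ with a finite cover arise from comparable pairs and from the pairs $(t_{ij},e_i),(t_{ij},e_j)$. For these, (N) follows from Lemma 3.4(ii) and $K(e_i)\cap K(e_j)=K(v_0)$. $\square$

We next describe the spectrum $Z$ of $B$. The universal unital C\*-algebra of two projections is $C^*(D_\infty)$, where $D_\infty$ is the infinite dihedral group. Its spectrum is an open interval of two-dimensional representations, with two non-separated characters attached at each end [12].

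Each $s_\ell$ is a minimal central projection of $B$. An irreducible representation of $A$ which kills all the $s_\ell$ also kills either $r_1,r_2$ or $r_3,r_4$. So these representations form a closed subset $W\subseteq Z$, consisting of two copies of $\widehat{D_\infty}$ glued at the character where all the $r_i$ vanish.

Thus $B$ is liminal, $W$ is connected, and $Z\setminus W$ is countable and Hausdorff. The two intervals are open and their union is dense in $W$. Each of their points can be separated by open sets from any other point of $Z$. The space $W$ has exactly seven points which cannot be separated from some other point, whereas $\widehat{D_\infty}$ has four.

The first step of the next proof is the usual orbit analysis of liminal groupoid algebras; compare [3].

**8.2. Proposition.** *There is no ample groupoid $\mathcal G$ such that $C^*(\mathcal G)$ is liminal and has spectrum $Z$.*

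*Proof.* Suppose that $\mathcal G$ is one, and let $\rho$ be an irreducible representation. For each compact open $K\subseteq\mathcal G^{(0)}$, the projection $\rho(1_K)$ has finite rank. Hence $\rho$ restricts on $C_0(\mathcal G^{(0)})$ to a direct sum of evaluations at the points of a closed discrete set $O(\rho)$. Slices carry eigenspaces to eigenspaces, so by irreducibility $O(\rho)$ is a single orbit.

The set $\{\rho:\rho(1_K)\ne0\}$ is open and compact [4: 3.3.2, 3.3.7]. It therefore meets each of the two intervals in a relatively clopen set. It follows that $O(\rho)$ is constant on each interval.

For a closed orbit $O$, the set $\{\rho:O(\rho)=O\}$ is closed. The closures of the two intervals meet, so one such set contains $W$. By Theorem 5.1, applied to the inverse semigroup of compact open slices, this set is the spectrum of
$$C^*(\mathcal G|_O)\cong C^*(\Gamma)\otimes\mathcal K(\ell^2(O)),$$
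where $\Gamma$ is an isotropy group. So $W\subseteq\hat\Gamma\subseteq Z$.

The group $\Gamma$ is infinite and of type I, hence virtually abelian by Thoma's theorem [14]. In particular $C^*(\Gamma)=C_r^*(\Gamma)$. An isolated point of $\hat\Gamma$ would give a finite-dimensional subrepresentation of the regular representation, which an infinite group does not have. The open set $\hat\Gamma\setminus W$ is countable, locally compact and Hausdorff, and has no isolated point, so it is empty. Thus $\hat\Gamma=W$ is connected, and $\Gamma$ has no nontrivial finite normal subgroup.

Let $N$ be the centralizer of an abelian normal subgroup of finite index. Its center has finite index, so its commutator subgroup is finite by Schur's theorem, and hence trivial. Thus $N$ is abelian, normal and equal to its own centralizer. It is torsion-free, since the conjugates of a torsion element would generate a finite normal subgroup. So the finite group $\Gamma/N$ acts faithfully on the connected compact group $\hat N$.

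The fixed set of each nontrivial element of $\Gamma/N$ is a proper closed subgroup, hence nowhere dense. On the dense open set of characters with trivial stabilizer, induction is a local homeomorphism into $\hat\Gamma=W$. Therefore $\hat N$ has an open subset homeomorphic to an interval. This forces $\hat N\cong\mathbb T$ and $N\cong\mathbb Z$, so $\Gamma$ is $\mathbb Z$ or $D_\infty$. Neither group has dual $W$, a contradiction. $\square$

**8.3. Theorem.**

(i) *The semigroupoid $\Lambda_1$ satisfies all the hypotheses of* [6: 18.4], *but $\mathcal O_{\Lambda_1}$ is not Morita equivalent to the C\*-algebra of any ample groupoid.*

(ii) *The semigroupoid $\Lambda_{\aleph_0}$ is countable, cancellative and has no springs, but $\mathcal O^n_{\Lambda_{\aleph_0}}=\mathcal O_{\Lambda_{\aleph_0}}$ is not Morita equivalent to the C\*-algebra of any ample groupoid.*

*In particular, neither algebra is the tight C\*-algebra of an inverse semigroup.*

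*Proof.* Morita equivalence preserves liminality and the spectrum, so Propositions 8.1 and 8.2 apply. Tight groupoids are ample, which gives the last assertion. $\square$
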